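# Pinning down neutralino properties from a direct-search signal in equilibrium halos of arbitrary anisotropy and rotation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study what a WIMP direct search implies for the neutralino when the Maxwellian halo is replaced by an arbitrary stationary distribution function in a separable axisymmetric potential. We prove that the dark matter density above the Galactic plane forces a minimum fraction of the local particles to be fast in the laboratory frame. For round halos we find a necessary and sufficient condition on the laboratory speed distribution. At minimal speeds of 50–200 km/s the rate can fall below the Maxwellian one by at most a factor 2.8–4.0 for round halos, and by at most 4.2–14 in a model with a Galactic disc. A recoil spectrum then bounds the cross section from both sides, within a factor 1.33 for a round halo and a 100 GeV neutralino on xenon with a 5 keV threshold. We also obtain a bound on the mass from a single target, and a stronger lower bound on the cross section from a yearly modulation.

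## I. INTRODUCTION

Bottino, Donato, Fornengo and Scopel [1] showed how a yearly modulation can be turned into information on the neutralino. The modulation selects a region $R_m$ in the plane of the mass $m_\chi$ and the rescaled scalar cross section $\xi\sigma$, and the total rate bounds this plane from above. Both contours were computed for a Maxwellian halo, and the authors warned that the selected configurations depend strongly on the astrophysical input. The DAMA signal that motivated them has not been confirmed by ANAIS–112 and COSINE–100 [2]. The dependence on the halo, however, affects every present limit and any future signal.

Later work has treated this dependence in three ways. The first is to scan families of flattened, rotating or anisotropic models [3], which says nothing about halos outside the family. The second is to allow all distributions within a chosen distance from a Maxwellian [4]. The third is to leave the distribution free. A spectrum [5] or a modulation [6] then gives a lower bound on $\xi\sigma$, but the standard rate formula gives no upper bound, because nearly all particles might move with the Sun and scatter below threshold. Solar neutrino limits close this gap if one assumes an annihilation channel and capture–annihilation equilibrium [7]. The resulting limits can be as close as a factor 2 to the Maxwellian ones for light or heavy WIMPs, but they are up to $10^3$ times weaker between 10 and 200 GeV [8].

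The third approach does not ask whether a local velocity distribution can belong to a galaxy. Here we impose that requirement and ask: a) what fraction of an equilibrium halo can hide below threshold; b) exactly which speed distributions can a round halo produce; c) what replaces the two contours of Ref. [1], and what follows for the neutralino?

The mechanism is simple. Dark matter found far above the plane must also cross the plane, and there it cannot move with the Sun. The Abel relation between density and orbital inclination is classical for interplanetary dust and debris [9], and a related inversion is used to build galaxy models from thin orbits [10]. We also use Lynden-Bell's observation that orbits can be reversed without changing the density [11]. To our knowledge, the inequality for orbits of arbitrary thickness, the characterization of the speeds in round halos, and their consequences for direct detection are new.

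Section II defines the class of halos and answers a) and b). Section III answers c). Section IV contains our conclusions.

## II. HALO MODEL

We use spheroidal coordinates $(a,\theta,\phi)$ with focal distance $\Delta\ge0$,

$$
R=a\cos\theta,\qquad z=\sqrt{a^2+\Delta^2}\,\sin\theta,\qquad h^2\equiv a^2+\Delta^2\cos^2\theta ,
$$

and a potential of Stäckel form [12],

$$
\Phi=\frac{U(a)+V(\theta)}{h^2},\qquad V(-\theta)=V(\theta). \tag{1}
$$

This class contains all spherical potentials ($\Delta=0$, $V=0$) and standard disc-plus-halo models of the Galaxy [13]. Besides the energy $E$ and the angular momentum $L_z$, every orbit conserves

$$
I_3=a^2E-\tfrac12p^2-\frac{\Delta^2L_z^2}{2a^2}-U(a),\qquad p\equiv h\,v_a . \tag{2}
$$

By an *equilibrium halo* we mean any non-negative distribution $f(E,L_z,I_3)$ of bound particles. This is the form given by the strong Jeans theorem for a phase-mixed system [14]. Delta functions, such as those describing circular orbits, are allowed. No restriction is placed on anisotropy, rotation or the energy distribution.

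The Sun lies at $a=R_0$, $\theta=0$, where the dark matter density is $\rho_l$ and the escape speed is $v_{\rm esc}$. Neutralinos make up a fraction $\xi$ of the halo. We call the surface $a=R_0$ the *solar spheroid*. On it we define the density $\rho(\theta)$ and

$$
c=\sqrt{R_0^2+\Delta^2},\qquad k=\frac{\Delta}{c},\qquad
\psi(\theta)=\Phi(\theta)-\Phi(0),\qquad
\epsilon(\theta)=\frac{c^2}{h^2}-1=\frac{k^2\sin^2\theta}{1-k^2\sin^2\theta}.
$$

We assume $\psi\ge0$, as is the case when a disc attracts toward the plane.

### A. Direct detection rate

Let $\mathbf u$ be the Galactic velocity of the laboratory and $s=|\mathbf v-\mathbf u|$. Unless otherwise stated, $\mathbf u$ is azimuthal, with modulus $u<v_{\rm esc}$. The symbols $\langle\cdot\rangle$ and $\Pr$ refer to the normalized velocity distribution at the Sun. As usual, we neglect the Sun's gravity.

The rate per unit target mass on a nucleus of mass $m_N$, mass number $A$ and form factor $F_N$ is

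$$
\frac{dR}{dE_R}=\mathcal C\,A^2F_N^2(E_R)\,\eta(w),\qquad
\eta(w)=\Big\langle\frac{\mathbf 1_{s>w}}{s}\Big\rangle,\qquad
\mathcal C=\frac{\rho_l\,\xi\sigma}{2m_\chi\mu_p^2}. \tag{3}
$$

Here $w=\sqrt{m_NE_R/2}/\mu_N$ is the minimal speed, and $\mu_N$, $\mu_p$ are the reduced masses with the nucleus and the proton.

### B. Density on the solar spheroid

We first express $\rho(\theta)$ through the velocities at the Sun. By Eq. (2), on the solar spheroid $f$ is a function of $E$, $L_z$ and $p^2$ alone. In particular, at the Sun it is even in $v_R$ and in $v_z$.

Consider an orbit with velocity $(v_R,v_\phi,v_z)$ at the Sun, so that $p=c\,v_R$ and $L_z=R_0v_\phi$. Where it meets the spheroid at latitude $\theta$, it has $|v_a|=c|v_R|/h$ and azimuthal velocity $v_\phi/\cos\theta$. Energy conservation gives

$$
v_\theta^2=v_z^2-Q(\theta),\qquad
Q(\theta)=2\psi(\theta)+v_\phi^2\tan^2\theta+v_R^2\,\epsilon(\theta). \tag{4}
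$$

Since $Q\ge0$, every triple $(E,L_z,p)$ that occurs at latitude $\theta$ also occurs at the Sun.

The velocity volume element is $dE\,dL_z\,dp/(hR|v_\theta|)$ at latitude $\theta$, and $dE\,dL_z\,dp/(cR_0|v_z|)$ at the Sun. Taking the ratio, we obtain the exact identity

$$
\frac{\rho(\theta)}{\rho_l}\,\frac hc\,\cos\theta
=\Big\langle\Big(1-\frac{Q(\theta)}{v_z^2}\Big)_+^{-1/2}\Big\rangle , \tag{5}
$$

where $x_+^{-1/2}$ is zero for $x\le0$.

### C. Guaranteed fraction of fast particles

Choose a continuous, strictly increasing function $g(\theta)$ on $[0,\pi/2)$, with $g(0)=0$, such that

$$
\psi/g,\qquad \tan^2\theta/g,\qquad \epsilon/g\qquad\text{are non-decreasing.} \tag{6}
$$

Explicit choices are given in Sects. II D and II E. Let $\varrho(y)$ be the left-hand side of Eq. (5), regarded as a function of $y=g(\theta)$ and set to zero beyond the range of $g$. Define

$$
n(\theta)=\frac2\pi\int_0^{\pi/2}\varrho\Big(\frac{g(\theta)}{\cos^2\alpha}\Big)\,d\alpha , \tag{7}
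$$

$$
W^2(\theta)=u^2\sin^2\theta+2\psi(\theta),\qquad
S^2(\theta)=v_{\rm esc}^2+u^2+2u\,v_{\rm esc}\cos\theta . \tag{8}
$$

These quantities do not involve the velocity distribution.

**Result 1.** *For every equilibrium halo and every $0<\theta<\pi/2$,*

$$
\Pr\{W(\theta)<s\le S(\theta)\}\ \ge\ n(\theta). \tag{9}
$$

*Proof.* By (6), both $Q/g$ and $Q$ are non-decreasing for every orbit. Let $\Theta$ be the supremum of the latitudes at which $Q<v_z^2$. For $\theta<\theta'<\Theta$,

$$
Q(\theta)\le Q(\theta')\,\frac{g(\theta)}{g(\theta')}<v_z^2\,\frac{g(\theta)}{g(\theta')} .
$$

Let $\theta'\to\Theta$, and denote the limit of $g(\theta')$, possibly infinite, by $g(\Theta)$. Equation (5) then gives

$$
\varrho(y)\le\Big\langle\Big(1-\frac{y}{g(\Theta)}\Big)_+^{-1/2}\Big\rangle . \tag{10}
$$

For $0\le t<1$, the substitution $x=\sin\alpha$ shows that

$$
\frac2\pi\int_0^{\pi/2}\Big(1-\frac{t}{\cos^2\alpha}\Big)_+^{-1/2}d\alpha
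=\frac2\pi\int_0^{\sqrt{1-t}}\frac{dx}{\sqrt{1-t-x^2}}=1 ,
$$

while for $t\ge1$ the left-hand side vanishes. Inserting (10) into (7), we therefore find

$$
n(\theta)\le\Pr\{\Theta>\theta\}. \tag{11}
$$

A particle with $\Theta>\theta$ has $v_z^2>2\psi(\theta)+v_\phi^2\tan^2\theta$. Hence

$$
s^2>(v_\phi-u)^2+v_\phi^2\tan^2\theta+2\psi\ \ge\ u^2\sin^2\theta+2\psi=W^2 ,
$$

where we minimized over $v_\phi$. The same particle has $|v_\phi|\le|\mathbf v|\cos\theta$, so that $s^2=|\mathbf v|^2+u^2-2uv_\phi\le S^2$. ∎

Let $\theta_w$ be any angle with $W(\theta_w)\ge w$, and write $n_w=n(\theta_w)$. Result 1 implies

$$
\Pr\{s>w\}\ge n_w,\qquad \eta(w)\ge\frac{n_w}{S(\theta_w)} . \tag{12}
$$

The weight in Eq. (7) is positive, so only a *lower* bound on the density off the plane is needed. Streams or other components out of equilibrium can only add events. The floor on the rate thus holds whenever $\rho$ is taken to be the density of the equilibrium component.

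For a general laboratory velocity $(u_R,u,u_z)$, the triangle inequality shows that Eq. (9) holds with $W$ replaced by $W-|u_z|$ and $S$ by $S+(u_R^2+u_z^2)^{1/2}$.

### D. Round halos

We call a halo *round* if its potential and density are spherical. Its distribution function need not be spherical.

In this case $\psi=\epsilon=0$ and we take $g=\tan^2\theta$. Then $Q=v_\phi^2g$, so (10) and (11) are equalities. The angle $\Theta=\arctan|v_z/v_\phi|$ is the inclination of the orbital plane. With $\varrho(y)=(1+y)^{-1/2}$ we obtain

$$
\Pr\{\Theta>\theta\}=\frac2\pi\int_0^{\pi/2}\frac{\cos\alpha\,d\alpha}{\sqrt{\cos^2\alpha+\tan^2\theta}}=1-\frac{2\theta}{\pi}. \tag{13}
$$

Since $f$ is even in $v_z$, the direction of the tangential velocity at the Sun is uniform modulo $\pi$. This direction may therefore be measured from any axis. For a general laboratory velocity with tangential part of modulus $u_t$, we have

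$$
s\ge u_t|\sin\varphi|,\qquad \varphi\ \text{uniform modulo }\pi. \tag{14}
$$

We now show that equilibrium imposes nothing on the speeds beyond Result 1. Let $\Phi(r)$ be twice continuously differentiable and generated by a finite, positive mass distribution, with $\Phi(\infty)=0$. Let the halo density $\rho(r)$ be positive and continuously differentiable for $r>0$.

**Result 2.** *A probability distribution of laboratory speeds is a limit, in distribution, of those of equilibrium halos with density exactly $\rho(r)$ if and only if*

$$
\Pr\{u\sin\theta\le s\le S(\theta)\}\ \ge\ 1-\frac{2\theta}{\pi}
\qquad\text{for all }0\le\theta\le\frac\pi2 . \tag{15}
$$

*Proof.* Necessity follows from Result 1 and Eq. (13). The inequality passes to limits because the intervals are closed. We prove sufficiency in three steps.

*(i) A spherical model with a prescribed local speed.* Let $v_c$ be the circular speed at $R_0$, and fix $0<b<v_{\rm esc}$ with $b\ne v_c$. We construct a model $f_b(E,L)$ of density $\rho(r)$ whose velocities at $R_0$ are as close as we wish to $v_r=0$, $v_t=b$.

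Take a short closed interval $J$ around $R_0^2b^2$ that excludes $0$, $R_0^2v_c^2$ and $R_0^2v_{\rm esc}^2$. Let $f_1$ be constant on the set

$$
L^2\in J,\qquad 0\le 2E-2\Phi(R_0)-L^2/R_0^2\le\delta^2 ,
$$

and zero elsewhere. Normalize it so that its density $\rho_1$ equals $\rho_l$ at $R_0$. For all small $\delta$ these orbits are bound and lie in one compact range of radii that excludes $r=0$. At radius $r$ they satisfy $X\le v_r^2\le X+\delta^2$, where

$$
X=2\Phi(R_0)-2\Phi(r)+L^2\big(R_0^{-2}-r^{-2}\big).
$$

Use $d^3v=\pi\,dL^2dv_r/r^2$, and denote the average over $L^2\in J$ by a bar. Then

$$
\frac{r^2\rho_1(r)}{R_0^2\rho_l}
=\frac1\delta\,\overline{\Big[\sqrt{(X+\delta^2)_+}-\sqrt{X_+}\Big]}
\ \le\ \overline{\big(1+|X|/\delta^2\big)^{-1/2}} . \tag{16}
$$

The last step uses $\sqrt{1+z^2}-z\le(1+z^2)^{-1/2}$ for $X=\delta^2z^2$, and $\sqrt{(1-z^2)_+}\le(1+z^2)^{-1/2}$ for $X=-\delta^2z^2$.

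We claim that, for small $\delta$, the right-hand side of (16) is at most $\lambda(r)=r^2\rho(r)/(R_0^2\rho_l)$. At $r=R_0$ we have $X=0$ and

$$
\partial_rX=\frac{2}{R_0}\Big(\frac{L^2}{R_0^2}-v_c^2\Big)\neq0 .
$$

Hence $|X|\ge c_1|r-R_0|$ in a fixed neighbourhood of $R_0$, uniformly on $J$. There we also have $\lambda^{-2}\le1+c_2|r-R_0|$, so the claim holds once $\delta^2\le c_1/c_2$.

Outside this neighbourhood, $X$ is linear in $L^2$ with a slope of modulus at least $c_3>0$. The right-hand side of (16) is then at most

$$
\delta\,\overline{|X|^{-1/2}}\le2\delta\sqrt{\frac{2}{c_3|J|}} .
$$

This tends to zero with $\delta$, while $\lambda$ has a positive minimum on the compact range. The claim follows.

Thus $\rho_1\le\rho$ everywhere, with equality at $R_0$. We fill the remainder $\rho-\rho_1$ with randomly oriented circular orbits, which contribute nothing at $R_0$. This defines $f_b$.

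*(ii) Assigning speeds to orbital planes.* The intervals $I(\theta)=[u\sin\theta,S(\theta)]$ shrink as $\theta$ increases. Let $\theta_*(s)$ be the largest $\theta$ with $s\in I(\theta)$. Condition (15) says that $\theta_*$ stochastically dominates a uniform variable $\Theta$ on $[0,\pi/2]$. Matching quantiles gives a joint distribution in which $\Theta\le\theta_*(s)$, that is, $s\in I(\Theta)$.

To each pair $(s,\Theta)$ assign the signed speed

$$
b=u\cos\Theta-\sqrt{s^2-u^2\sin^2\Theta}\ \in\ [-v_{\rm esc},\,u].
$$

A tangential velocity $b\,(\cos\Theta\,\hat{\boldsymbol\phi}\pm\sin\Theta\,\hat{\mathbf z})$ then has laboratory speed $s$.

*(iii) Assembling the halo.* Divide the range of $\Theta$ into small bins $j$. In each bin, approximate the distribution of $b$ by finitely many values $b_{jl}$ allowed in step (i), with weights $\omega_{jl}$ satisfying $\sum_l\omega_{jl}=1$. The inclination $\Theta=\arccos(|L_z|/L)$ is an integral of motion, so

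$$
f=\sum_{j,l}2\,\omega_{jl}\;\mathbf 1_{\Theta\in\text{bin }j}\;\mathbf 1_{b_{jl}L_z>0}\;f_{|b_{jl}|}(E,L) \tag{17}
$$

is an equilibrium halo.

In each $f_b$ the tangential direction is uniform at every point. The fraction of the density that falls in bin $j$ is therefore independent of $b$, and half of it has each sign of $L_z$. These fractions sum to one, so the density of (17) is exactly $\rho(r)$.

At the Sun, $s$ is a continuous function of $(\Theta,b,v_r)$. Refining the bins, the values $b_{jl}$ and the parameters $J$ and $\delta$ gives the required limit. ∎

The density is the same in all these models, so they remain self-consistent when $\Phi$ includes the halo's own gravity.

### E. Inclusion of the Galactic disc

A convenient Galactic model [13] is a sum of Kuzmin–Kutuzov components with a common $\Delta$,

$$
\Phi=-\sum_i\frac{GM_i}{\sqrt{a^2+\Delta^2+\ell_i^2}+\sqrt{\ell_i^2+\Delta^2\sin^2\theta}},\qquad M_i>0 . \tag{18}
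$$

A component with $\ell_i=0$ is a thin Kuzmin disc. Large values of $\ell_i$ give nearly spherical components.

Put $x=\sin\theta$. We show that the single function

$$
g=\frac{(1+k)\,x}{1+kx} \tag{19}
$$

satisfies (6) for every such model. The ratios $\tan^2\theta/x$, $\epsilon/x$ and $x/g$ are non-decreasing, so only $\psi$ needs checking. Each component contributes

$$
\psi_i=\frac{GM_i\,y}{d\,(d+y)},\qquad
d=\sqrt{c^2+\ell_i^2}+\ell_i\ge c,\qquad
y=\sqrt{\ell_i^2+\Delta^2x^2}-\ell_i\le\Delta x .
$$

Since $\partial\ln y/\partial\ln x\ge1$,

$$
\frac{\partial\ln\psi_i}{\partial\ln x}\ge\frac{d}{d+y}\ge\frac1{1+kx}=\frac{\partial\ln g}{\partial\ln x},
$$

which proves (6).

Suppose that the model contains a thin disc whose surface density at the Sun is $\Sigma=M\Delta/(2\pi c^3)$. Keeping only this component of $\psi$, we have

$$
W^2\ge u^2x^2+\frac{v_d^2\,x}{1+kx},\qquad v_d^2=4\pi G\Sigma c . \tag{20}
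$$

Assume further that $k\le0.6$ and that, for some constant $\kappa$,

$$
\rho(\theta)\ge\frac{\kappa\,\rho_l}{\sqrt{1+x}} . \tag{21}
$$

Using $1-g=(1-x)/(1+kx)$, we find

$$
\frac{\varrho^2}{1-g}=\frac{\rho^2}{\rho_l^2}\,(1+x)(1-k^2x^2)(1+kx)\ge\kappa^2 ,
$$

because $(1-t^2)(1+t)\ge1$ for $0\le t\le0.6$. Equation (7) then gives the closed bound

$$
n(\theta)\ge\frac{2\kappa}{\pi}\int_0^{\sqrt{1-g}}\frac{\sqrt{1-g-t^2}}{1-t^2}\,dt=\kappa\,\big(1-\sqrt{g(\theta)}\big). \tag{22}
$$

As an example take $\Delta=R_0/2$ and $\rho\propto(R^2+z^2/q^2)^{-1}$, with $q\le1$. Then $\rho/\rho_l=1/(1+\gamma x^2)$, where $\gamma=5/(4q^2)-1$. The derivative of $\sqrt{1+x}/(1+\gamma x^2)$ has the sign of $1-4\gamma x-3\gamma x^2$, so the minimum lies at an endpoint. Hence

$$
\kappa=\min\big(1,\ 4\sqrt2\,q^2/5\big).
$$

This equals 1 for $q\ge0.95$ and 0.72 for $q=0.8$. Stellar streams and RR Lyrae stars indicate an inner halo consistent with $q=1$, with uncertainties of 10–15% [15].

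## III. PROPERTIES OF THE NEUTRALINO ALLOWED STATES

We now derive the bounds that replace the contours of Ref. [1]. All numerical values are evaluations of the closed formulae, with the parameters of Table 1.

### A. Upper bound from the total rate

For round halos and $w<u$, set

$$
\theta_w=\arcsin\frac wu,\qquad n_w=\frac2\pi\arccos\frac wu .
$$

A particle of inclination $\Theta$ has $s\in I(\Theta)$, and $\Theta$ is uniform. Minimizing and maximizing $\mathbf 1_{s>w}/s$ in each plane gives

$$
\frac2\pi\int_{\theta_w}^{\pi/2}\frac{d\theta}{S(\theta)}\ \le\ \eta(w)\ \le\
\frac2\pi\Big[\frac{\theta_w}{w}+\frac1u\ln\cot\frac{\theta_w}{2}\Big]. \tag{23}
$$

By Result 2, neither bound can be improved. Jensen's inequality, applied to $t^{-1/2}$, gives the elementary form

$$
\eta(w)\ge n_w\Big[v_{\rm esc}^2+u^2+2u\,v_{\rm esc}\,\frac{1-w/u}{\pi/2-\theta_w}\Big]^{-1/2}. \tag{24}
$$

For the disc model we use Eqs. (12), (20) and (22).

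Table 1 compares these floors with the Maxwellian value. Between 50 and 200 km/s, the rate can be lowered by at most a factor 2.8–4.0 for round halos, and 4.2–14 in the disc model. On xenon, $w=200$ km/s corresponds to recoils of 12, 42 and 86 keV for $m_\chi=60$, 200 and 1000 GeV.

The expected count in an energy window is a positive linear functional of $\eta$. A counting limit on $\xi\sigma$ is therefore relaxed by at most the largest of these factors within the window. No assumption on annihilation is needed.

The condition $w<u$ is essential for round halos. The distribution concentrated at $s=u$ satisfies (15), so no floor exists for $w>u$. For a 5 keV threshold on xenon, the floor applies to masses above about 25 GeV.

### B. Cross section and mass from a spectrum

Suppose that the spectrum on one target is known above a threshold $E_0$, with minimal speed $w_0$. For each trial mass it determines $\tilde\eta=\mathcal C\eta$, and hence

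$$
Y(w)\equiv w\,\tilde\eta(w)+\int_w^\infty\tilde\eta(w')\,dw'=\mathcal C\,\Pr\{s>w\},\qquad w\ge w_0 .
$$

Equation (12) gives

$$
Y(w_0)\ \le\ \frac{\rho_l\,\xi\sigma}{2m_\chi\mu_p^2}\ \le\ \frac{Y(w_0)}{n_{w_0}} . \tag{25}
$$

The left inequality is that of Ref. [5]. The right one is new.

For xenon ($m_N=122$ GeV), $E_0=5$ keV and $m_\chi=100$ GeV, we have $w_0=95$ km/s. The two ends of (25) then differ by a factor 1.33 for round halos and 2.3 in the disc model. At 1 TeV the factor for round halos is 1.14.

For round halos this factor is optimal. If all detected speeds lie in $[u,S(\pi/2)]$, the left end of (25) corresponds to no undetected particles. The right end corresponds to undetected particles at $s=u\sin\theta$, with $\theta$ uniform below $\theta_{w_0}$. Both distributions satisfy (15).

More generally, Result 2 gives the exact allowed region for any spectrum, up to the limit in its statement. When $w_0<u$, moving the undetected particles up to $s=w_0$ can only increase the left-hand side of (15). A pair $(m_\chi,\xi\sigma)$ is thus allowed if and only if:

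- the missing weight $1-Y(w_0)/\mathcal C$ is non-negative; and
- the distribution completed by placing this weight at $w_0$ satisfies (15).

The same spectrum bounds the mass. Since $w\propto\sqrt{E_R}$, the ratio $r(E_R)=Y(w)/Y(w_0)$ does not depend on the trial mass. For a round halo, $n_w\le Y(w)/\mathcal C\le r$. This implies $w\ge u\cos(\pi r/2)$, which is also trivially true for $w\ge u$. Therefore

$$
\mu_N\le\frac{\sqrt{m_NE_R/2}}{u\,\cos[\pi r(E_R)/2]}\qquad\text{for every }E_R>E_0 . \tag{26}
$$

This is a finite bound on $m_\chi$ whenever the right-hand side is below $m_N$.

Consider, for example, an ideal xenon spectrum produced by a 60 GeV neutralino in the Maxwellian halo. At 47 keV, where $w=400$ km/s, one has $r<0.39$. Equation (26) gives $\mu_N<79$ GeV, or $m_\chi\lesssim220$ GeV, for every round halo. Together with (25) and the kinematic condition $w\le u+v_{\rm esc}$, this confines the signal to a bounded region of the $(m_\chi,\xi\sigma)$ plane.

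### C. Lower bound from the yearly modulation

The unmodulated signal may be hidden by background, as it was in Ref. [1]. The total count still gives the upper bound of Sect. III A, and the modulation gives a lower bound.

Let $\mathbf u_1$ and $\mathbf u_2$ be the laboratory velocities on two dates, with azimuthal components at least $u_->w$. Define

$$
\mathbf u^+=(|u_R|,u_\phi,|u_z|),\qquad D=|\mathbf u_1^+-\mathbf u_2^+| .
$$

**Result 3.** *For every round halo, and for $w'=\infty$ or $w<w'\le2w$,*

$$
\frac{\rho_l\,\xi\sigma}{2m_\chi\mu_p^2}\ \ge\ \frac{w}{D\,B(w/u_-)}\,
\Big|\int_w^{w'}(\tilde\eta_1-\tilde\eta_2)\,dv\Big| , \tag{27}
$$

*where $B(x)=\frac2\pi\big(\arcsin x+x\sqrt{1-x^2}\big)<1$.*

*Proof.* We have $\int_w^{w'}\eta\,dv=\langle H(s)\rangle$, with

$$
H(s)=\frac{(\min(s,w')-w)_+}{s}.
$$

This function is Lipschitz, and $|H'|\le w\,\mathbf 1_{s>w}/s^2$ for the stated values of $w'$. Since $f$ is even in $v_R$ and $v_z$, the average is unchanged under $\mathbf u\to\mathbf u^+$.

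Along the segment from $\mathbf u_1^+$ to $\mathbf u_2^+$ we have $u_t\ge u_-$. By Eq. (14), the rate of change of $\langle H\rangle$ per unit length of the segment is at most

$$
\frac2\pi\int_0^{\pi/2}\frac{w\,d\varphi}{\max(w,u_-\sin\varphi)^2}=\frac{B(w/u_-)}{w}.
$$

Integrating along the segment proves (27). ∎

No expansion in the Earth's orbital speed $v_\oplus$ has been used. For dates six months apart, $D\le2v_\oplus$. The amplitude $A_\eta=(\eta_1-\eta_2)/2$ then obeys

$$
\Big|\int_w^{w'}A_\eta\,dv\Big|\le\frac{v_\oplus B}{w}.
$$

The corresponding first-order bound for a general halo in Ref. [6] is $v_\oplus(2/w-1/w')$. For $w=100$ km/s and $w'=2w$, ours is stronger by a factor 2.9.

If the Sun's peculiar velocity is neglected, only the azimuthal component contributes to $D$, and $D\lesssim v_\oplus$. Equation (27) then also improves the "symmetric halo" bound of Ref. [6], by the factor $1/B$.

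### D. Neutralino composition

As in Ref. [1], write

$$
\chi=a_1\tilde\gamma+a_2\tilde Z+a_3\tilde H_1^0+a_4\tilde H_2^0,\qquad P=a_1^2+a_2^2 .
$$

For real parameters, heavy squarks and a decoupled heavy Higgs doublet, the tree-level cross section is

$$
\sigma=\frac{8G_F^2}{\pi}M_Z^2\mu_p^2\Big(\frac{f_pm_p}{m_h^2}\Big)^2F_h^2,\qquad
F_h=a_2(a_3\cos\beta-a_4\sin\beta),
$$

where $f_p\simeq0.3$ is the scalar nucleon form factor. The two higgsino rows of the mass eigenvalue equation give the known relation [16]

$$
F_h=a_2^2M_Z\,\frac{m_\chi+\mu\sin2\beta}{m_\chi^2-\mu^2},
$$

with $m_\chi$ the signed eigenvalue and $\mu$ the higgsino mass parameter.

At given $m_\chi$ and $\rho_l$, our bounds confine $\xi F_h^2$ to an interval $[F_-^2,F_+^2]$. Since $\xi\le1$ and $F_h^2\le P(1-P)$, the lower end requires a minimum gaugino–higgsino mixing, $P(1-P)\ge F_-^2$.

The upper end makes the determination two-sided. For a bino-like state with $|\mu|\sin2\beta\gg|m_\chi|$,

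$$
|F_h|\simeq\frac{M_Z\sin^2\theta_W\sin2\beta}{|\mu|} .
$$

In the 100 GeV example of Sect. III B, the velocity distribution therefore leaves $|\mu|/(\sqrt\xi\sin2\beta)$ uncertain by only a factor 1.15 for round halos and 1.5 in the disc model. At given $\xi$ and $\tan\beta$, this fixes the mass of the higgsino-like chargino to be sought at accelerators.

Equilibrium gives no similar protection to the up-going muon constraints of Ref. [1], which rely on slow particles. Condition (15) admits a distribution concentrated at $S(\pi/2)\simeq600$ km/s.

## IV. CONCLUSIONS

We have replaced the Maxwellian halo of Ref. [1] by the whole class of equilibrium distribution functions in a separable axisymmetric potential. The density on one surface through the Sun guarantees a calculable fraction of fast particles, Eq. (9). For round halos, Eq. (15) characterizes the possible speed distributions completely.

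Direct detection alone then gives upper limits on the cross section that are within a known factor of the standard ones. A signal bounds $\xi\sigma$ from both sides and, for round halos, can bound $m_\chi$ from above. No information on annihilation and no reference velocity distribution is required.

Some caution is needed about the scope of these results.

- They use dynamical assumptions that the fully halo-independent methods [5–8] do not. The Galaxy is only approximately stationary, axisymmetric and separable, and we have not bounded the effects of the bar, of triaxiality or of resonant orbits.
- Optimality is proved only for round halos, and it is not claimed for the modulation bound. The extremal models contain thin shells, and their stability has not been examined. Imposing smoothness or stability could only tighten the bounds.
- The local density and the halo shape remain inputs, and the examples assume ideal spectra. An application to data must include their uncertainties.

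---

**Table 1.** Bounds for $u=250$ km/s and $v_{\rm esc}=544$ km/s. The reference $\eta_M$ is the truncated Maxwellian with $v_0=238$ km/s [17]. The factor $B$ uses $u_-=235$ km/s. The disc model has $\Delta=R_0/2$, $\kappa=1$ and $v_d=150$ km/s, corresponding to $\Sigma\simeq45\,M_\odot\,{\rm pc}^{-2}$ at $R_0=8.2$ kpc. Entries are rounded.

| $w$ (km/s) | 50 | 100 | 150 | 200 |
|---|---|---|---|---|
| $\eta_M$ ($10^{-3}$ s/km) | 3.41 | 3.20 | 2.88 | 2.46 |
| Round: $n_w$ | 0.87 | 0.74 | 0.59 | 0.41 |
| Round: bound on $\eta_M/\eta$, Eq. (24) | 2.8 | 3.1 | 3.4 | 4.0 |
| Round: bound on $\eta/\eta_M$, Eq. (23) | 2.5 | 2.1 | 1.9 | 1.9 |
| Round: $B$, Eq. (27) | 0.27 | 0.52 | 0.75 | 0.93 |
| Disc: $\sin\theta_w$, Eq. (20) | 0.091 | 0.270 | 0.469 | 0.674 |
| Disc: lower bound on $n_w$, Eq. (22) | 0.64 | 0.41 | 0.25 | 0.13 |
| Disc: bound on $\eta_M/\eta$, Eq. (12) | 4.2 | 6.2 | 8.9 | 14 |
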